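\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}

\title{A free-boundary Hamilton-Jacobi limit\\ for individual-based models with competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a birth-death-mutation process in which the death rate depends on time, on a trait in $\R^n$ and on the total population size. The carrying capacity is $K$, mutations have size $1/\log K$ and time is of order $\log K$. We derive from this process the free-boundary Hamilton-Jacobi equation with a constraint on the maximum that Champagnat, M\'el\'eard, Mirrahimi and Tran predicted after treating the model without interaction. The limiting problem has a unique global solution. We prove convergence of the total size and of the local growth exponents, and large deviations bounds for the lineages, at least until the free boundary reaches a degenerate point. An example shows that convergence can fail afterwards. It holds for all times in the classical monotone and concave settings, and on any given time interval for almost every death rate in suitable finite-dimensional families of perturbations.
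\end{abstract}

\medskip\noindent Keywords: individual-based model, competition, local extinction, constrained Hamilton-Jacobi equation, free boundary, large deviations.

\section{Introduction}

Hamilton-Jacobi equations describe the evolution of large populations with small mutations \cite{DJMP,PB,BMP}. Their unknown is the logarithm of the density of traits. Competition appears as a constraint on the maximum of this function, and the total population size is the associated Lagrange multiplier. These equations are usually obtained from deterministic models, in which no subpopulation ever dies out. Traits carried by much less than one individual can then decide the future of the population \cite{PG,MBPS}.

This defect is avoided by starting from a stochastic individual-based model. Such derivations were given in \cite{CMMT1,Jeddi} on a discretized trait space, with a growth rate of constant sign. Champagnat, M\'el\'eard, Mirrahimi and Tran \cite{CMMT} removed both restrictions and found an equation with a free boundary, beyond which the population is extinct. All three papers concern branching processes, so that individuals do not interact. The equation expected in the presence of competition is written down in \cite[Section 1.3, comment (i)]{CMMT}, where its derivation is left open.

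We give this derivation here. There are three difficulties. First, the branching property is lost. We show that the total size cannot decrease quickly, which allows us to compare the process with finitely many branching processes. Second, the multiplier and the free boundary depend on each other. Uniqueness holds because a subpopulation close to extinction needs a fixed positive time to become macroscopic. Third, the upper and lower bounds of \cite{CMMT} need not agree. They are matched there for almost every shift of the initial condition, by a monotonicity argument which does not survive competition. We show that they can only separate after a degenerate point of the free boundary, and that generically they do not separate.

The model and the results are presented in the rest of this section. Sections~\ref{sec:var} and~\ref{sec:branching} treat the variational problem and the branching process obtained when the competition is prescribed. Section~\ref{sec:mass} deals with the total size of the interacting process. The theorems are proved in Sections~\ref{sec:main}, \ref{sec:crit} and~\ref{sec:generic}, except for the viscosity property, which is checked in Section~\ref{sec:HJ}.

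\bigskip
\noindent Notation: We write $\ell=\log K$ and $\langle\mu,\varphi\rangle=\int\varphi\,d\mu$. The space $\D[0,t]$ of c\`adl\`ag paths from $[0,t]$ to $\R^n$ carries the Skorohod topology. A \emph{tube} is a ball for the uniform norm centered at a continuous path $f$. Open tubes are open, closed tubes are closed, and the tubes around $f$ form a basis of neighborhoods of $f$. The abbreviation w.h.p.\ means ``with probability tending to $1$ as $K\to\infty$''. We set $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$.

\subsection{Model}

Let $K\ge2$ be an integer. The population at time $t$ is the point measure $Z^K_t$ on $\R^n$ formed by the traits of the living individuals, and
\[
I^K_t=\frac1K\langle Z^K_t,1\rangle .
\]
Time is measured in units of $\log K$. At time $t$, an individual with trait $x$
\begin{itemize}
\item produces an offspring with trait $x$ at rate $\ell\,b(x)$;
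\item produces an offspring with trait $x+y/\ell$ at rate $\ell\,p(x)G(dy)$;
\item dies at rate $\ell\,d(t,x,I^K_{t-})$.
\end{itemize}
The growth rate is $R(t,x,I)=b(x)+p(x)-d(t,x,I)$. The following assumptions are in force throughout.
\begin{itemize}
\item[(A1)] The functions $b,p\ge0$ are bounded and locally Lipschitz, and $\inf p>0$. We set $\Lambda=\sup(b+p)$. The probability measure $G$ is symmetric, has finite exponential moments of all orders, and is not supported by a hyperplane.
\item[(A2)] The functions $d\ge0$ and $\partial_Id$ are locally Lipschitz on $\R_+\times\R^n\times\R_+$, and $\partial_Id\ge c_0>0$.
\item[(A3)] $Z^K_0$ is a Poisson point measure with intensity $K^{\beta_0^K(x)}dx$, and $\sup_K\E(I^K_0)<\infty$. The functions $\beta^K_0$ converge uniformly to a continuous function $\beta_0$, and $\beta_0(x)\le\bar\beta-\alpha|x|$ for some $\bar\beta\in\R$ and $\alpha>0$.
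\end{itemize}
Assumption (A3) implies $\beta_0\le1$. The basic example for (A2) is the logistic rate $d=d_0(t,x)+c(x)I$. Some statements also use
\begin{itemize}
\item[(A4)] The set $\{\beta_0\ge0\}$ is the closure of $\{\beta_0>0\}$.
\end{itemize}

The lineage of an individual alive at time $t$ is the path giving, at each time $s\le t$, the trait of its ancestor (or its own trait, once it is born). For a Borel set $A\subset\D[0,t]$, we denote by $N^{K,A}_t$ the number of individuals alive at time $t$ whose lineage belongs to $A$.

\subsection{Limiting objects and main results}

Set
\[
H(q)=\int(e^{q\cdot y}-1)\,G(dy),\qquad L(x,v)=\sup_{q\in\R^n}\big(q\cdot v-p(x)H(q)\big).
\]
An \emph{environment} is a nonnegative, measurable, locally bounded function $J$ of time. For an absolutely continuous path $f$ on $[0,t]$, let
\[
F^J_t(f)=\beta_0(f_0)+\int_0^t\big[R(s,f_s,J(s))-L(f_s,\dot f_s)\big]ds,
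\]
and let $F^J_t(f)=-\infty$ for other paths. We call $f$ \emph{viable} if $F^J_s(f)>0$ for all $s\le t$, and \emph{weakly viable} if $F^J_s(f)\ge0$ for all $s\le t$. Define
\[
V^J_t(A)=\sup\{F^J_t(f):f\in A\text{ viable}\},\qquad
\bar V^J_t(A)=\sup\{F^J_t(f):f\in A\text{ weakly viable}\},
\]
and
\[
u^J(t,x)=V^J_t(\{f:f_t=x\}),\qquad w^J=u^J\vee0,\qquad m^J(t)=\sup_xw^J(t,x).
\]
The functions $\bar u^J$, $\bar w^J$, $\bar m^J$ are built in the same way from $\bar V^J$. When $n=1$ and $d=d(x)$, the functions $\bar u^J$ and $u^J$ are the functions $u_0$ and $\lim_{a\downarrow0}u_a$ of \cite{CMMT}.

Let $I:[0,T)\to\R_+$ be right-continuous, with bounded variation on compact subintervals. We say that $I$ is a \emph{solution} on $[0,T)$ if, for all $t<T$,
\begin{equation}\label{eq:sol}
m^I(t)\le1,\qquad\text{and}\qquad m^I(t)=1\ \text{ if }I(t)>0.
\end{equation}
It is a \emph{relaxed solution} if, for all $t<T$, we have $m^I(t)\le1$, and $\bar m^I(t)\ge1$ if $I(t)>0$.

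\begin{theorem}\label{thm:wp}
There is a unique solution $I$ on $\R_+$, and every solution on a shorter interval is a restriction of it. It is bounded by $\Lambda/c_0$ and has no negative jump. Let $u=u^I$, $w=w^I$ and $\Omega=\{u>0\}$. Then $w$ is continuous, and $u$, extended by continuity from $\Omega$ to $\partial\Omega$, satisfies
\begin{equation}\label{eq:HJ}
\begin{cases}
\partial_tu=p(x)H(\nabla u)+R(t,x,I(t-)) &\text{in }\Omega\cap\{t>0\},\\
u=0&\text{on }\partial\Omega,\\
\sup_xu(t,x)\le1,&\text{with equality if }I(t)>0,\\
u(0,x)=\beta_0(x)&\text{if }\beta_0(x)>0,
\end{cases}
\end{equation}
the first line being understood in the viscosity sense.
\end{theorem}

Boundaries are taken in $\R_+\times\R^n$. As in \cite{CMMT}, the state constraint which determines $\Omega$ is expressed by the variational formula, and uniqueness refers to \eqref{eq:sol}.

The upper semicontinuous envelope $u^*$ of $u$ equals $u$ in $\Omega$, $0$ on $\partial\Omega$, and $-\infty$ elsewhere. Define
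\[
T_*=\inf\{t\ge0:\ \bar u^I(t,x)>u^*(t,x)\text{ for some }x\}.
\]
This time depends only on the limiting problem. It is estimated in Theorems~\ref{thm:crit} and~\ref{thm:generic}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $I$ be the solution given by Theorem~\ref{thm:wp}.
\begin{itemize}
\item[(i)] For every finite $T\le T_*+1/\Lambda$, $I^K\to I$ in $L^1(0,T)$ in probability. Moreover $I^K_t\to I(t)$ in probability at every continuity point $t\in(0,T)$ of $I$.
\item[(ii)] Let $0<t<T_*+1/\Lambda$, let $A\subset\D[0,t]$ be closed and $O\subset\D[0,t]$ open. For all real numbers $a>\bar V^I_t(A)$ and $a'<V^I_t(O)$, w.h.p.,
\[
N^{K,A}_t\le K^a\qquad\text{and}\qquad N^{K,O}_t\ge K^{a'}.
\]
\item[(iii)] Let $0<t<T_*$. For every nonempty open set $U\subset\R^n$,
\[
\frac{\log(1+Z^K_t(U))}{\log K}\longrightarrow\sup_{x\in U}w(t,x)\quad\text{in probability}.
\]
If $C\subset\R^n$ is closed and $\{t\}\times C$ does not meet $\overline\Omega$, then $Z^K_t(C)=0$ w.h.p.
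\item[(iv)] For every finite $T$, the distance in $L^1(0,T)$ from $I^K$ to the set of relaxed solutions tends to $0$ in probability.
\end{itemize}
\end{theorem}

We call $(t,x)$ a \emph{critical point} if
\begin{equation}\label{eq:crit}
(t,x)\in\partial\Omega,\qquad R(t,x,I(t))=0,\qquad w(t,y)=o(|y-x|)\ \text{ as }y\to x.
\end{equation}
The typical case is a local peak of $u$ which reaches height $0$ at the very moment when its growth rate vanishes.

\begin{theorem}\label{thm:crit}
(i) Under (A4), $T_*\ge\inf\{t:\ (t,x)\text{ is critical for some }x\}$.

(ii) If $p$ is constant, and $\beta_0$ and all the functions $R(t,\cdot,I)$ are concave, then $T_*$ is at least the extinction time $\inf\{t:m^I(t)=0\}$.
\end{theorem}

\begin{cor}\label{cor:global}
Assume that $d$ does not depend on $t$, and that $\beta_0(x_0)=1$ and $R(x_0,0)\ge0$ for some $x_0$. Then $\max_xu(t,x)=1$ for all $t$. Moreover $T_*=+\infty$ in each of the following cases:
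\begin{itemize}
\item[(a)] $n=1$, (A4) holds, and $R(\cdot,I)$ is strictly monotone for every $I$;
\item[(b)] $p$ is constant, $\beta_0$ is concave, and $R(\cdot,I)$ is concave for every $I$.
\end{itemize}
\end{cor}

In the setting of this corollary, the system satisfied by $u-1$ is the one predicted in \cite{CMMT}. Our last result requires neither monotonicity nor concavity.

\begin{theorem}\label{thm:generic}
Assume (A4) and let $T<\infty$. There exist $h>0$ and a ball $B\subset\R^n$ with the following property. Let $\chi_1,\dots,\chi_N$ be nonnegative Lipschitz functions on $\R_+\times\R^n$, with supports of diameter at most $h$, such that $\sum_i\chi_i\le1$ everywhere and $\sum_i\chi_i>0$ on $[0,T]\times B$. Then, for Lebesgue almost every $\mu\in[0,1]^N$, the model with death rate
\[
d_\mu(t,x,I)=d(t,x,I)+\sum_{i=1}^N\mu_i\chi_i(t,x)
\]
satisfies $T_*\ge T$.
\end{theorem}

These perturbations depend on time. We do not know whether time-independent perturbations suffice.

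\begin{rem}\label{rem:example}
The restriction on $T$ in Theorem~\ref{thm:main}(i) cannot be removed. Take $n=1$, $b=0$, $p=1$, $d=(2-t)_++I$ and $\beta_0^K(x)=\frac12+a-x^2$, with $|a|<\frac12$. Then $R=\min(t-1,1)-I$.

If $a>0$, the constant path at $0$ gives the maximum of $u$, and the solution is $I=\mathbf 1_{[5/2-a,\infty)}$. Theorem~\ref{thm:crit}(ii) gives $T_*=\infty$, so $I^K_3\to1$ in probability. If $a<0$, the expected population size at time $1$ is at most $K^{a+o(1)}$, so $I^K_3=0$ w.h.p. By a diagonal argument, there is a sequence $a_K\to0$, taking both signs, such that $I^K_3$ does not converge in law when $a$ is replaced by $a_K$. These data satisfy (A1)--(A4), and $(1,0)$ is a critical point of their limit.
\end{rem}

\subsection{Comparison with previous works}

The closest work is \cite{CMMT}. Theorem~\ref{thm:main}(ii) carries its Theorems 1.1 and 1.2 over to interacting populations, with time-dependent and possibly unbounded death rates. All our bounds hold in probability, whereas the lower bound of \cite{CMMT} is almost sure. Theorem~\ref{thm:crit}(i) also adds to the theory without interaction. Its proof applies to the model of \cite{CMMT}, and shows that the two bounds of their Theorem 1.3 agree outside $\partial\Omega$ until the first critical point, with no shift of the initial condition.

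In Section~\ref{sec:branching}, the upper bound follows the first moment and covering argument of Berestycki, Brunet, Harris, Harris and Roberts \cite{BBHHR} and of \cite{CMMT}. For the lower bound we use short time steps, on which a crude second moment bound is enough.

Competition has been treated on logarithmic scales for finitely many traits and rare mutations, see \cite{CMT,CKS}. Comparison with branching processes is a basic tool there, and it is used for lineages near an equilibrium in \cite{CHMT}. Maillard, Raoul and Tourniaire \cite{MRT} study the spreading speed under local regulation. Hall, Forien, Osmond and Calvez \cite{HFOC} study a logistic model with a moving optimum, by simulations and a deterministic cut-off. When its mutation size is proportional to $1/\log K$, that model is the case $b=0$, $p=1$, $d=\frac12(x-ct)^2+I$, $G$ Gaussian. Theorem~\ref{thm:crit}(ii) covers it for concave $\beta_0$.

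We borrow two ideas from the deterministic theory, where there is no free boundary. Lemma~\ref{lem:mass} is a stochastic version of the bounded variation estimate of Perthame and Barles \cite{PB} and of Barles, Mirrahimi and Perthame \cite{BMP}. Lemma~\ref{lem:unique} adapts the uniqueness proof of Calvez and Lam \cite{CL}. The monotone and concave settings of Corollary~\ref{cor:global} come from \cite{PB,BMP} and \cite{LMP,MR} respectively.

\section{Study of an auxiliary variational problem}\label{sec:var}

In this section and the next, an environment $J$ and a horizon $T<\infty$ are fixed, and the superscript $J$ is often omitted. Of (A2) we only use that $d$ is nonnegative and locally Lipschitz.

\subsection{Elementary estimates}

\begin{lemma}\label{lem:L}
Let $\bar H(\kappa)=\Lambda\max_{|q|\le\kappa}H(q)$, which is $O(\kappa^2)$ as $\kappa\to0$. There is a constant $C_L$ such that
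\begin{equation}\label{eq:Lbounds}
0\le L(x,v)\le C_L|v|^2,\qquad L(x,v)\ge\kappa|v|-\bar H(\kappa)\quad\text{for all }\kappa>0.
\end{equation}
For every compact set $B$ and $\eta>0$ there is $\delta>0$ such that, for $x\in B$ and $v\in\R^n$,
\begin{equation}\label{eq:Lpert}
L(x',av+e)\le(1+\eta)L(x,v)+\eta\qquad\text{if }|x'-x|+|a-1|+|e|\le\delta.
\end{equation}
\end{lemma}

\begin{proof}
We have $L(x,v)=p(x)H^*(v/p(x))$, where $H^*$ is the Legendre transform of $H$. By symmetry $H(q)=\int(\cosh(q\cdot y)-1)G(dy)$. Hence $H(q)\ge c|q|^2$ for some $c>0$, and $H(aq)\ge a^2H(q)$ for $a\ge1$. It follows that $H^*(v)\le C|v|^2$ and $H^*(av)\le(1\vee a^2)H^*(v)$ for $a\ge0$. By convexity,
\[
H^*(v+v')\le\frac{H^*(v)}{1-\theta}+\frac{H^*(v')}{\theta},\qquad0<\theta<1.
\]
Together with the continuity of $p$, this gives \eqref{eq:Lpert}. For the lower bounds in \eqref{eq:Lbounds}, take $q=0$ and $q=\kappa v/|v|$ in the definition of $L$.
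\end{proof}

Since $R\le\Lambda$ and $L\ge0$,
\begin{equation}\label{eq:slow}
F_s(f)\ge F_t(f)-\Lambda(t-s)\qquad\text{for }s\le t.
\end{equation}
Suppose that $F_t(f)\ge-1$ with $t\le T$. Then $\beta_0(f_0)\ge-1-\Lambda T$ and $\int_0^tL(f_s,\dot f_s)ds\le2+\Lambda T$. By \eqref{eq:Lbounds} and (A3), there is a closed ball $B_T$ such that
\begin{equation}\label{eq:compact}
f([0,t])\subset\operatorname{int}B_T,\qquad
\int_s^{s+h}|\dot f_r|\,dr\le\omega(h):=\inf_{\kappa>0}\frac{2+\Lambda T+h\bar H(\kappa)}{\kappa}.
\end{equation}
We have $\omega(h)\to0$ as $h\to0$, and neither $B_T$ nor $\omega$ depends on $d$ or $J$. Similar bounds hold on every superlevel set of $F_t$. By Ascoli's theorem and Tonelli's lower semicontinuity theorem, these superlevel sets are compact. In particular $F_t$ is upper semicontinuous on $\D[0,t]$.

Cutting and concatenating paths gives the dynamic programming principle: for $s\le t$,
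\begin{equation}\label{eq:DP}
u(t,x)=\sup_g\Big\{u(s,g_s)+\int_s^t\big[R(r,g_r,J(r))-L(g_r,\dot g_r)\big]dr\Big\}.
\end{equation}
Here $g$ ranges over the absolutely continuous paths on $[s,t]$ ending at $x$ for which the expression in braces is positive when $t$ is replaced by any $t'\in[s,t]$. Indeed, the minimum over $t'$ is then positive, so $g$ can be appended to any viable path which is close enough to optimal for $u(s,g_s)$.

\begin{lemma}\label{lem:delay}
Assume that $\bar w(t_0,\cdot)=w(t_0,\cdot)$, which is always true for $t_0=0$.
\begin{itemize}
\item[(i)] If $f$ is weakly viable on $[0,t]$ and $F_s(f)>0$ for $s\in[t_0,t]$, then $u(t,f_t)\ge F_t(f)$.
\item[(ii)] If $t_0\le t<t_0+1/\Lambda$ and $\bar m(t)\ge1$, then $m(t)=\bar m(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we have $\bar u(t_0,f_{t_0})\ge F_{t_0}(f)>0$. Hence $u(t_0,f_{t_0})\ge F_{t_0}(f)$, and \eqref{eq:DP} applies. By \eqref{eq:slow}, (i) covers every weakly viable path with $F_t(f)>\Lambda(t-t_0)$, which gives (ii).
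\end{proof}

\subsection{Continuity and stability}

\begin{lemma}\label{lem:cont}
Let $D$ be an upper bound of $d(s,x,J(s))$ for $s\le T$ and $\dist(x,B_T)\le1$. Then $w$ and $\bar w$ are uniformly continuous on $[0,T]\times\R^n$, with a modulus that depends on $(d,J)$ only through $D$. In particular $m$ and $\bar m$ are continuous, and the suprema defining them are attained.
\end{lemma}

\begin{proof}
Let $h>0$ be small. For $t\le3h$, constant paths and \eqref{eq:compact} give
\[
\beta_0(x)_+-3Dh\le w(t,x)\le\bar w(t,x)\le\sup_{|y-x|\le\omega(3h)}\beta_0(y)_++3\Lambda h .
\]
Since $(\beta_0)_+$ is uniformly continuous, it remains to compare points $(t,x)$ and $(t',x')$ with $t,t'\ge2h$, at distance at most $r\le h/2$.

Let $f$ be viable on $[0,t]$ with $f_t=x$. Put $t_0=t-h$, $a=h/(t'-t_0)$ and $e=(x'-x)/(t'-t_0)$. Let $g=f$ on $[0,t_0]$ and
\[
g_s=f_{t_0+a(s-t_0)}+(s-t_0)e\quad\text{for }s\in[t_0,t'],
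\]
so that $g_{t'}=x'$. Apply \eqref{eq:Lpert} with $\eta=h$. If $r$ is small enough in terms of $h$,
\[
\int_{t_0}^{t'}L(g_s,\dot g_s)ds\le\frac{1+h}{a}\int_{t_0}^tL(f_s,\dot f_s)ds+2h^2\le\int_{t_0}^tL(f_s,\dot f_s)ds+Ch.
\]
The integrals of $R$ after time $t_0$ are $O(h)$ for both paths. Using \eqref{eq:slow}, we obtain $F_s(g)\ge F_t(f)-C'h$ for all $s\in[t_0,t']$, where $C'$ depends on $(d,J)$ only through $D$. Thus either $F_t(f)\le C'h$ or $g$ is viable. In both cases $w(t',x')\ge F_t(f)-C'h$. Hence $w(t',x')\ge w(t,x)-C'h$. The proof for $\bar w$ is the same.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $(d_k,J_k)$ be death rates and environments such that
\[
\varepsilon_k=\int_0^T\sup_{x\in B_T}|d_k(s,x,J_k(s))-d(s,x,J(s))|\,ds\to0,
\]
and mark the corresponding objects with a superscript $k$. Let $t\le T$. Then $\liminf_kV^k_t(A)\ge V_t(A)$ for every $A$, and $\limsup_k\bar V^k_t(A)\le\bar V_t(A)$ for every closed $A$. If $(t_k,x_k)\to(t,x)$ in $[0,T]\times\R^n$, then $\limsup_k\bar u^k(t_k,x_k)\le\bar u(t,x)$.
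\end{lemma}

\begin{proof}
On paths with values in $B_T$, the functionals $F^k_s$ and $F_s$ differ by at most $\varepsilon_k$. A viable path therefore remains viable for large $k$, which proves the first claim.

For the other two, let $f^k$ be weakly viable for $F^k$ on $[0,t_k]$ (with $t_k=t$ for the second claim), and extend it as a constant after $t_k$. Then $F_s(f^k)\ge-o(1)$ for $s\le t$, and $F_t(f^k)\ge F^k_{t_k}(f^k)-o(1)$. By \eqref{eq:compact}, every subsequence has a uniformly convergent subsequence. By upper semicontinuity, its limit $f$ is weakly viable and $F_t(f)\ge\limsup F^k_{t_k}(f^k)$ along it.
\end{proof}

\section{Large deviations estimates in a prescribed environment}\label{sec:branching}

\subsection{Coupling and first moment}

We construct all processes on one probability space. Start from the process without deaths issued from $Z^K_0$. Give each of its individuals an independent Poisson point measure on $\R_+^2$ with intensity $\ell\,ds\,d\theta$. An individual with trait $x$ is killed at its first atom $(s,\theta)$ after its birth such that $\theta\le d(s,x,I^K_{s-})$. Its later offspring and their descendants are erased. This produces $Z^K$.

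Using $J(s)$ instead of $I^K_{s-}$ produces a branching process, whose lineage counts are denoted by $N^{K,A}_t[J]$. Let $J^-,J^+$ be environments with countably many discontinuities. Almost surely no atom occurs at one of these times. Hence, when $d$ is nondecreasing in $I$, almost surely
\begin{equation}\label{eq:coupling}
J^-\le I^K\le J^+\text{ on }[0,t]\quad\Longrightarrow\quad N^{K,A}_t[J^+]\le N^{K,A}_t\le N^{K,A}_t[J^-].
\end{equation}

Let $Y^K$ be the Markov process which jumps from $x$ to $x+y/\ell$ at rate $\ell p(x)G(dy)$. The many-to-one formula states that, starting from one individual with trait $x$,
\begin{equation}\label{eq:mto}
\E_{\delta_x}\big(N^{K,A}_t[J]\big)=\E_x\Big[K^{\int_0^tR(s,Y^K_s,J(s))ds}\,\mathbf 1_A(Y^K)\Big].
\end{equation}
For $d=0$ this is the usual formula (see \cite[Proposition 2.1]{CMMT}; the dimension plays no role). The general case follows because a lineage $f$ escapes killing with conditional probability $K^{-\int_0^td(s,f_s,J(s))ds}$.

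The next lemma is a consequence of the large deviation principle for $Y^K$. It is proved in Appendix~\ref{app:LDP}.

\begin{lemma}\label{lem:LDP}
(i) For every closed set $A\subset\D[0,t]$,
\[
\limsup_{K\to\infty}\frac1\ell\log\E\big(N^{K,A}_t[J]\big)\le\sup_AF_t.
\]
(ii) Let $f$ be absolutely continuous on $[0,t]$, with $c=\int_0^tL(f_s,\dot f_s)ds<\infty$. For all $r,\eta>0$ there is $r'\in(0,r)$ such that, for large $K$,
\[
\inf_{|x-f_0|<r'}\P_x\Big(\sup_{s\le t}|Y^K_s-f_s|<r\Big)\ge K^{-c-\eta}.
\]
\end{lemma}

Apply (i) with $d=0$ to the set $\{f:f_T\notin\operatorname{int}B_T\}$, on which $F_T<-1$. Markov's inequality shows that
\begin{equation}\label{eq:confine}
\text{w.h.p., all individuals born up to time $T$ have their trait in }B_T.
\end{equation}

\subsection{Upper and lower bounds}

\begin{prop}\label{prop:branching}
Let $A\subset\D[0,t]$ be closed, $O\subset\D[0,t]$ open, and let $a>\bar V^J_t(A)$ and $a'<V^J_t(O)$ be real numbers. Then, w.h.p., $N^{K,A}_t[J]\le K^a$ and $N^{K,O}_t[J]\ge K^{a'}$.
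\end{prop}

\begin{proof}
\textit{Step 1: upper bound.} Let $f$ belong to the compact set $A\cap\{F_t\ge-1\}$.

If $f$ is weakly viable, then $F_t(f)<a$, and the supremum of $F_t$ over a small closed tube around $f$ is less than $a$. By Lemma~\ref{lem:LDP}(i), the expected number of lineages in this tube is $o(K^a)$.

Otherwise $F_s(f)<0$ for some $s\in(0,t]$, and the supremum of $F_s$ over a small closed tube around $f|_{[0,s]}$ is negative. By the same lemma, w.h.p.\ no individual alive at time $s$ has its lineage in this tube. The tube of the same radius around $f$ then contains no lineage at time $t$.

Finitely many of the corresponding open tubes cover $A\cap\{F_t\ge-1\}$. The rest of $A$ is a closed set on which $F_t<-1$, so w.h.p.\ it contains no lineage. Markov's inequality gives the upper bound.

\smallskip
\textit{Step 2: lower bound.} Let $f\in O$ be viable with $F_t(f)>a'$, and let $\gamma=\min_{s\le t}F_s(f)>0$. Put $h=t/k_0$, $t_k=kh$ and $\Delta_k=F_{t_{k+1}}(f)-F_{t_k}(f)$. Choose the integer $k_0$, and then $\eta>0$, such that
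\[
2\Lambda h+2\max_k|\Delta_k|\le\gamma/2,\qquad(k_0+2)\eta<\min\big(\gamma/2,\,F_t(f)-a'\big).
\]
Let $r_{k_0}$ be the radius of a tube around $f$ contained in $O$. We choose radii $r_{k_0}\ge\dots\ge r_0>0$ by backward induction, with the following property for large $K$. Take an individual whose trait at time $t_k$ is within $r_k$ of $f_{t_k}$. Let $\xi$ be the number of its descendants alive at $t_{k+1}$, itself included, whose lineage stays within $r_{k+1}$ of $f$ on $[t_k,t_{k+1}]$. Then
\[
\E(\xi)\ge2K^{\Delta_k-\eta}.
\]
This is possible by \eqref{eq:mto} and Lemma~\ref{lem:LDP}(ii), applied to a tube so thin that $\int R$ varies by less than $\eta/3$ on it. Comparison with a Yule process also gives $\E(\xi^2)\le2K^{2\Lambda h}$.

Let $n_k$ count the individuals alive at $t_k$ whose lineage starts within $r_0$ of $f_0$ and stays within $r_{j+1}$ of $f$ on $[t_j,t_{j+1}]$ for every $j<k$. We claim that
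\begin{equation}\label{eq:nk}
n_k\ge K^{F_{t_k}(f)-(k+1)\eta}\quad\text{w.h.p.}
\end{equation}
For $k=0$ this holds because $n_0$ is Poisson with mean at least $K^{\beta_0(f_0)-o(1)}$. Given the past at time $t_k$, the variable $n_{k+1}$ is a sum of $n_k$ independent variables of the type $\xi$. On the event in \eqref{eq:nk}, Chebyshev's inequality bounds the conditional probability of $\{n_{k+1}<n_kK^{\Delta_k-\eta}\}$ by
\[
\frac{2K^{2\Lambda h}}{n_kK^{2\Delta_k-2\eta}}\le2K^{-\gamma/2+(k_0+2)\eta}\longrightarrow0.
\]
This proves \eqref{eq:nk} by induction. The case $k=k_0$ gives the lower bound.
\end{proof}

\section{Estimates on the total population size}\label{sec:mass}

We return to the interacting process, with $T<\infty$ fixed.

\subsection{A one-sided Lipschitz bound}

Let $\bar I=2+\max(\Lambda/c_0,\sup_K\E(I^K_0))$. Given $\lambda>0$, let $\cI_T$ be the set of right-continuous functions $J:[0,T)\to[0,\bar I]$ such that $J(t)+\lambda t$ is nondecreasing. By Helly's theorem, $\cI_T$ is compact in $L^1(0,T)$.

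\begin{lemma}\label{lem:mass}
Let $\theta=\ell^{-1/4}$. There is $\lambda$, independent of $K$, such that the following holds w.h.p. We have $I^K\le\bar I$ on $[0,T]$, and there is $\hat I\in\cI_T$ with $|I^K-\hat I|\le2\theta$ on $[\theta,T)$.
\end{lemma}

\begin{proof}
\textit{Step 1: semimartingale decompositions.} We drop the superscript $K$. Stop the process at the minimum $\sigma$ of $T$ and of the first time when $I_t>\bar I$ or a trait lies outside $B_T$. Outside $B_T$, redefine $R$ by composing it with the projection on $B_T$. Then $R$ and $\partial_IR$ are bounded and Lipschitz on $[0,T]\times\R^n\times[0,\bar I+1]$. Set
\[
S_t=\frac1K\langle Z_t,R(t,\cdot,I_t)\rangle,\qquad
\Gamma_t=-\frac1K\langle Z_t,\partial_IR(t,\cdot,I_t)\rangle\ge c_0I_t .
\]
Adding or removing an individual with trait $y$ changes $I_t$ by $\pm1/K$, and changes $S_t$ by
\[
\pm\frac1K\big(R(t,y,I_t)-\Gamma_t\big)+O(K^{-2}).
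\]
Summing over all possible events, we can write $I=\tilde I+M$ and $S=\tilde S+M'$ on $[0,\sigma]$. Here $M,M'$ are martingales starting from $0$, and $\tilde I,\tilde S$ are absolutely continuous, with
\begin{equation}\label{eq:drift}
\frac{d\tilde I_t}{dt}=\ell S_t,\qquad
\frac{d\tilde S_t}{dt}\ge\frac\ell K\langle Z_t,R(t,\cdot,I_t)^2\rangle-\ell\,\Gamma_tS_t-C_1I_t.
\end{equation}
The constant $C_1$ does not depend on $K$ and accounts for three terms. The time derivative of $R$ contributes $O(I_t)$. Mutant births occur at rate $O(\ell KI_t)$, and replacing the trait of the mutant by that of its parent changes the jump of $S$ by $O(1/(\ell K))$ on average. Finally, the remainders $O(K^{-2})$ contribute $O(\ell I_t/K)$.

The jumps of $I$ and $S$ are $O(1/K)$ and occur at rate $O(\ell K)$. The brackets of $M$ and $M'$ are therefore $O(\ell/K)$. With $\eta=K^{-1/3}$, Doob's inequality gives $|M|,|M'|\le\eta$ on $[0,\sigma]$ w.h.p. Also $I_0\le\bar I-1$ w.h.p., since $I_0$ has variance $O(1/K)$. From now on we work on these events and on the event in \eqref{eq:confine}.

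We have $S_t\le I_t(\Lambda-c_0I_t)$, so $d\tilde I_t/dt\le0$ whenever $\tilde I_t\ge\bar I-1$. Hence $I\le\bar I-1+\eta$ on $[0,\sigma]$, and $\sigma=T$.

\smallskip
\textit{Step 2: lower bound on the drift.} Let $W_t=\tilde S_t+\eta+C_1/(c_0\ell)$. Then
\begin{equation}\label{eq:W}
S_t+\frac{C_1}{c_0\ell}\le W_t\le S_t+2\eta+\frac{C_1}{c_0\ell}.
\end{equation}
Since $I_t\le\Gamma_t/c_0$, \eqref{eq:drift} gives $dW_t/dt\ge-\ell\,\Gamma_tW_t$. Thus $W_t\exp(\ell\int_0^t\Gamma_sds)$ is nondecreasing.

Let $t\ge\theta$ be such that $\tilde I_t\ge\theta$. If $W_t<0$, then $W<0$ on $[0,t]$. By \eqref{eq:W}, $S<0$ on $[0,t]$, so $\tilde I$ is nonincreasing there and $I\ge\theta-\eta\ge\theta/2$ on $[0,t]$. Since $W_0$ is bounded uniformly in $K$, we obtain
\[
W_t\ge-C\exp(-c_0\ell\theta^2/2)=-C\exp(-c_0\sqrt\ell/2).
\]
This inequality is trivially true if $W_t\ge0$. By \eqref{eq:W}, it implies $\ell S_t\ge-\lambda$ for large $K$, with $\lambda=1+C_1/c_0$.

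Consequently $\hat I(t)=\tilde I_{t\vee\theta}\vee\theta$ belongs to $\cI_T$, and $|I-\hat I|\le\theta+\eta\le2\theta$ on $[\theta,T)$.
\end{proof}

\subsection{Identification of the limit points}

We write $\|\cdot\|_1$ for the norm of $L^1(0,T)$. A property is said to hold \emph{near $J$} if, for some $r>0$, the probability that $\|I^K-J\|_1<r$ and that the property fails tends to $0$.

\begin{lemma}\label{lem:freeze}
Let $J\in\cI_T$, $0<t<T$, and let $A,O,a,a'$ be as in Proposition~\ref{prop:branching}. Each of the bounds $N^{K,A}_t\le K^a$ and $N^{K,O}_t\ge K^{a'}$ holds near $J$. If $J$ is continuous at $t$ and $\eta>0$, then $|I^K_t-J(t)|\le\eta$ holds near $J$.
\end{lemma}

\begin{proof}
For $\delta>0$ and $s\in[\delta,T-\delta)$, set
\[
J^+_\delta(s)=J(s+\delta)+(\lambda+3)\delta,\qquad J^-_\delta(s)=\big(J(s-\delta)-(\lambda+3)\delta\big)_+ .
\]
For other $s$, set $J^+_\delta(s)=\bar I$ and $J^-_\delta(s)=0$.

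Suppose that the event of Lemma~\ref{lem:mass} occurs and that $\|I^K-J\|_1<\delta^2$. For large $K$ we have $\|\hat I-J\|_1\le2\delta^2$. Hence, for $s\in[\delta,T-\delta)$,
\[
\hat I(s)+\lambda s\le\frac1\delta\int_s^{s+\delta}(\hat I(r)+\lambda r)dr\le J(s+\delta)+\lambda(s+\delta)+2\delta.
\]
Averaging over $[s-\delta,s]$ gives the corresponding lower bound. Thus $J^-_\delta\le I^K\le J^+_\delta$ on $[0,T)$ for large $K$.

As $\delta\to0$, the functions $J^\pm_\delta$ stay bounded and converge to $J$ at its continuity points in $(0,T)$. This proves the last claim. By Lemma~\ref{lem:stab}, it also allows us to fix $\delta$ such that $\bar V^{J^-_\delta}_t(A)<a$ and $V^{J^+_\delta}_t(O)>a'$. We conclude with \eqref{eq:coupling} and Proposition~\ref{prop:branching}.
\end{proof}

\begin{prop}\label{prop:relaxed}
The set $\mathcal S_T$ of relaxed solutions belonging to $\cI_T$ is nonempty, and the distance in $L^1(0,T)$ from $I^K$ to $\mathcal S_T$ tends to $0$ in probability.
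\end{prop}

\begin{proof}
Let $J\in\cI_T\setminus\mathcal S_T$. We claim that $\P(\|I^K-J\|_1<r)\to0$ for some $r>0$. There are two cases.

Suppose that $m^J(t)>1$ for some $t$, necessarily positive. Lemma~\ref{lem:freeze} with $O=\D[0,t]$ shows that $KI^K_t\ge K^{a'}$ holds near $J$, for some $a'>1$. Since $I^K_t\le\bar I$ w.h.p., the claim follows.

Suppose instead that $J(t)>0$ and $\bar m^J(t)<1$ for some $t$. Since $J$ is right-continuous and $\bar m^J$ is continuous, we may take for $t$ a positive continuity point of $J$. Then $I^K_t\ge J(t)/2$ and $KI^K_t\le K^a$ both hold near $J$, for some $a<1$. They are incompatible for large $K$, and the claim follows again.

For $\eta>0$, the set $\{J\in\cI_T:\dist(J,\mathcal S_T)\ge\eta\}$ is compact. It is covered by finitely many of the balls just obtained, so w.h.p.\ $I^K$ lies outside a fixed neighborhood of it. On the other hand, $\dist(I^K,\cI_T)\to0$ in probability by Lemma~\ref{lem:mass}. Hence $\mathcal S_T\ne\emptyset$, and $\dist(I^K,\mathcal S_T)\le2\eta$ w.h.p.
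\end{proof}

\section{Proof of Theorems \ref{thm:wp} and \ref{thm:main}}\label{sec:main}

We begin with two lemmas on solutions.

\begin{lemma}\label{lem:unique}
Two solutions $I_1,I_2$ on the same interval $[0,T)$ are equal.
\end{lemma}

\begin{proof}
Let $t_0$ be the largest time such that $I_1=I_2$ on $[0,t_0)$, and suppose that $t_0<T$. For small $h>0$, put
\[
Q(t)=\int_{t_0}^t(I_1-I_2)(s)\,ds,\qquad q=\max_{[t_0,t_0+h]}|Q|.
\]
Let $t\in(t_0,t_0+h]$ be such that $I_1(t)>0$, and let $0<\eta<1/2$. There is a path $f$, viable for $I_1$, with $F^{I_1}_t(f)\ge1-\eta$. We have $F^{I_2}_s(f)=F^{I_1}_s(f)$ for $s\le t_0$. By \eqref{eq:slow} and \eqref{eq:compact}, $F^{I_2}_s(f)\ge1/2-Ch$ on $[t_0,t]$. So $f$ is also viable for $I_2$ if $h$ is small, and $F^{I_2}_t(f)\le1$. Therefore
\begin{equation}\label{eq:ipp}
\eta\ge F^{I_2}_t(f)-F^{I_1}_t(f)=\int_{t_0}^t\phi(s)Q'(s)\,ds=\phi(t)Q(t)-\int_{(t_0,t]}Q\,d\phi,
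\end{equation}
where
\[
\phi(s)=\int_0^1\partial_Id\big(s,f_s,rI_1(s)+(1-r)I_2(s)\big)dr\ge c_0.
\]
By (A2) and \eqref{eq:compact}, the total variation of $\phi$ on $(t_0,t]$ is at most
\[
C\Big(h+\omega(h)+\big(|dI_1|+|dI_2|\big)\big((t_0,t_0+h]\big)\Big).
\]
This is less than $c_0/2$ for small $h$, independently of $t$, $\eta$ and $f$. Letting $\eta\to0$ in \eqref{eq:ipp}, we obtain $Q(t)\le q/2$.

Hence $I_1=0$ on the set $\{Q>q/2\}$, and $Q'\le0$ almost everywhere on this set. Since $Q(t_0)=0$, the set is empty. Exchanging $I_1$ and $I_2$ gives $|Q|\le q/2$, so $q=0$. By right-continuity $I_1=I_2$ on $[t_0,t_0+h)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:max}
Let $I$ be a solution and suppose that $u^I(t,x)=1$. Then $R(t,x,I(t))\le0$. If $t>0$, then also $R(t,x,I(t-))\ge0$.
\end{lemma}

\begin{proof}
If $R(t,x,I(t))>0$, the constant path at $x$ in \eqref{eq:DP} gives $u^I(t+h,x)>1$ for small $h$, which is excluded.

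If $R(t,x,I(t-))<0$, there are $c,h>0$ such that $R(s,y,I(s))\le-c$ for $t-h\le s<t$ and $|y-x|\le\omega(h)$. A viable path with $f_t=x$ and $F_t(f)>1-ch$ then has $F_{t-h}(f)>1$, which is also excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Uniqueness is Lemma~\ref{lem:unique}. For existence, let $\tau=1/\Lambda$. Proposition~\ref{prop:relaxed} provides a relaxed solution $I\in\cI_\tau$. By Lemma~\ref{lem:delay}(ii) with $t_0=0$, it is a solution on $[0,\tau)$. The function
\[
\beta_1=w^I(\tau,\cdot)-\dist(\cdot,B_\tau)
\]
is continuous, bounded above by $1$, and has positive part $w^I(\tau,\cdot)$. Assumption (A3) holds with $\beta^K_0=\beta_0=\beta_1$. We can therefore repeat the construction with this initial condition and the death rate $d(\tau+\cdot,\cdot,\cdot)$. By \eqref{eq:DP}, the concatenation is a solution on $[0,2\tau)$. Iterating gives a solution on $\R_+$.

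Suppose that $I(t-)>0$. By Lemma~\ref{lem:cont}, $u(t,x)=1$ for some $x$. Lemma~\ref{lem:max} gives
\[
R(t,x,I(t))\le0\le R(t,x,I(t-))\le\Lambda-c_0I(t-).
\]
So $I(t)\ge I(t-)$ and $I(t-)\le\Lambda/c_0$. By right-continuity, $I\le\Lambda/c_0$.

The continuity of $w$ is Lemma~\ref{lem:cont}, and it gives the boundary condition in \eqref{eq:HJ}. The last two lines of \eqref{eq:HJ} hold by definition. The first is proved in Section~\ref{sec:HJ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Point (iv) follows from Proposition~\ref{prop:relaxed}.

Let $T\le T_*+1/\Lambda$ be finite and $J\in\mathcal S_T$. Let $t_1\le T$ be the largest time such that $J=I$ on $[0,t_1)$, and suppose that $t_1<T$. Put $t_0=t_1\wedge T_*$. By the definition of $T_*$ and Lemma~\ref{lem:cont}, $\bar w^J=w^J$ on $[0,t_0]\times\R^n$. By Lemma~\ref{lem:delay}(ii), $J$ is a solution on $[0,(t_0+1/\Lambda)\wedge T)$. It equals $I$ there by Lemma~\ref{lem:unique}. But $(t_0+1/\Lambda)\wedge T=(t_1+1/\Lambda)\wedge T>t_1$, a contradiction.

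Thus $\mathcal S_T=\{I\}$, and $\|I^K-I\|_1\to0$ in probability. Every property which holds near $I$ then holds w.h.p. Lemma~\ref{lem:freeze} gives (i) and (ii).

For $t<T_*$ we have $\bar u^I(t,\cdot)\le u^*(t,\cdot)$. Apply (ii) to the open set $\{f:f_t\in U\}$ and to the closed sets $\{f:f_t\in\overline U\}$ and $\{f:f_t\in C\}$. Since $w$ is continuous, this gives (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:crit} and Corollary \ref{cor:global}}\label{sec:crit}

The proof of Theorem~\ref{thm:crit}(i) does not use the constraint \eqref{eq:sol}. It works for any right-continuous environment of locally bounded variation without negative jumps, and any locally Lipschitz $d\ge0$ which is nondecreasing in $I$. In particular it applies to the model of \cite{CMMT}.

\begin{proof}[Proof of Theorem~\ref{thm:crit}(i)]
Write $\rho(r,y)=R(r,y,I(r))$. Since $I$ has no negative jump, $\rho$ is lower semicontinuous. Moreover $\rho(r,y)\to\rho(s,x)$ as $r\downarrow s$ and $y\to x$.

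Assume that there is no critical point in $[0,t)\times\R^n$, and let $f$ be weakly viable on $[0,t]$. We must show that $t$ belongs to
\[
\Sigma=\{s\in[0,t]:\ u^*(s,f_s)\ge F_s(f)\}.
\]
This set is closed, and it contains $0$ by (A4). Suppose that $s=\max\Sigma<t$. Put $x=f_s$ and $\Delta(h)=F_{s+h}(f)-F_s(f)$. In each case below we find $h>0$ with $s+h\in\Sigma$, which is a contradiction.

If $(s,x)\in\Omega$, then \eqref{eq:DP} gives $u(s+h,f_{s+h})\ge u(s,x)+\Delta(h)\ge F_{s+h}(f)$ for small $h$. We may therefore assume that $(s,x)\in\partial\Omega$. Then $F_s(f)=0$ and $\Delta\ge0$, which forces $\rho(s,x)\ge0$.

\smallskip
\textit{Case 1: $\rho(s,x)>0$.} We wait at $x$, and then follow $f$ with a delay. There is $c>0$ such that $\rho\ge3c$ near $(s,x)$. Fix a small $\theta>0$. Take points of $\Omega$ converging to $(s,x)$, and join them to $(s+\theta,x)$ by segments. The speeds of these segments tend to $0$, so \eqref{eq:Lbounds} and \eqref{eq:DP} give
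\[
u(s+\theta,x)\ge2c\theta.
\]
For $0\le h'\le h$ and $\theta\le h$, the Lipschitz continuity of $R$ gives
\[
\int_s^{s+h'}|\rho(r+\theta,f_r)-\rho(r,f_r)|\,dr\le C\theta\Big(h+|dI|\big((s,s+2h]\big)\Big).
\]
Fix $h$, independently of $\theta$, so that the right-hand side is at most $c\theta$. Along the delayed path $r\mapsto f_{r-\theta}$, the integral of $\rho-L$ over $[s+\theta,s+\theta+h']$ is then at least $\Delta(h')-c\theta\ge-c\theta$. This path is thus admissible in \eqref{eq:DP}, and
\[
u(s+h+\theta,f_{s+h})\ge\Delta(h)+c\theta.
\]
Letting $\theta\to0$ shows that $s+h\in\Sigma$.

\smallskip
\textit{Case 2: $\rho(s,x)=0$.} We join $f$ from a neighboring trait. As $h\to0$ we have $\int_s^{s+h}\rho(r,f_r)dr=o(h)$. Since $\Delta\ge0$ and $L\ge0$, both $\Delta(h)$ and $\int_s^{s+h}L(f_r,\dot f_r)dr$ are $o(h)$. By \eqref{eq:Lbounds},
\[
\limsup_{h\to0}\frac{|f_{s+h}-x|}{h}\le\inf_{\kappa>0}\frac{\bar H(\kappa)}{\kappa}=0.
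\]
The point $(s,x)$ is not critical. So there are $q>0$ and $y_k\to x$, with $y_k\ne x$, such that $u(s,y_k)\ge q|y_k-x|$. Put $v=q/(8C_L)$ and $h_k=|y_k-x|/v$. For large $k$, the segment from $(s,y_k)$ to $(s+h_k,f_{s+h_k})$ has speed at most $2v$, and $\rho=o(1)$ on it. Along this segment, the expression in \eqref{eq:DP} stays above
\[
qvh_k-\big(4C_Lv^2+o(1)\big)h_k\ge qvh_k/3.
\]
Hence $u(s+h_k,f_{s+h_k})\ge qvh_k/3\ge\Delta(h_k)$ for large $k$, and $s+h_k\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}(ii)]
Here every $F_s$ is a concave functional. If $m^I(t)>0$, there is a viable path $g$ on $[0,t]$. For $f$ weakly viable and $0<\theta<1$, the path $f^\theta=(1-\theta)f+\theta g$ is viable, and $F_t(f^\theta)\ge(1-\theta)F_t(f)$. Letting $\theta\to0$ gives $u^*(t,f_t)\ge F_t(f)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
We have $m^I(0)=1$. Suppose that the open set $\{m^I<1\}$ has a connected component $(t_0,t_1)$. Then $m^I(t_0)=1$, and $I=0$ on $(t_0,t_1)$. There is $x$ with $u(t_0,x)=1$ and $R(x,0)\ge0$: take $x_0$ if $t_0=0$, and use Lemma~\ref{lem:max} otherwise. The constant path at $x$ gives $m^I\ge1$ on $(t_0,t_1)$, a contradiction. Hence $m^I\equiv1$, and case (b) follows from Theorem~\ref{thm:crit}(ii).

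In case (a), fix $t\ge0$. Choose continuity points $t_k\downarrow t$ of $I$, with $t_k>t$, and points $x_k$ with $u(t_k,x_k)=1$. By Lemma~\ref{lem:max}, $R(x_k,I(t_k))=0$. A limit point $x$ of $(x_k)$ satisfies $u(t,x)=1$ and $R(x,I(t))=0$. It is the only zero of $R(\cdot,I(t))$, and $(t,x)\notin\partial\Omega$. So there is no critical point, and Theorem~\ref{thm:crit}(i) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

We will raise the death rate only where the population is small. For a short time this does not affect $I$, so that the problem becomes monotone in the perturbation.

Write $I^\mu$, $u^\mu$, $\bar u^\mu$, $w^\mu$, $\bar w^\mu$ and $T_*(\mu)$ for the objects associated with $d_\mu$. Take $B=B_{T+1}$, and let $\omega$ be as in \eqref{eq:compact} for the horizon $T+1$. We have $I^\mu\le\Lambda/c_0$ and $d_\mu\le d+1$. By Lemma~\ref{lem:cont}, we can choose $h\le\min(1,1/(8\Lambda))$, independently of $\mu$ and of the $\chi_i$, such that on $[0,T+1]\times\R^n$
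\begin{equation}\label{eq:osc}
w^\mu\text{ varies by at most $1/8$ between points at distance at most }h+\omega(h).
\end{equation}

\medskip\noindent\textit{Step 1: a countable decomposition.} Consider a rational $t_1\in[0,T)$, a nonempty set $\cL\subset\{1,\dots,N\}$, an open ball $U\subset(t_1,t_1+h)\times\R^n$ with rational center and radius, and a rational $z$. Let $E=E(t_1,\cL,U,z)$ be the set of $\mu$ such that
\begin{itemize}
\item[(a)] $\bar w^\mu(t_1,\cdot)=w^\mu(t_1,\cdot)$;
\item[(b)] $\cL=\{i:\ \chi_i(t_1,x)>0\text{ and }w^\mu(t_1,x)<1/4\text{ for some }x\}$;
\item[(c)] $\sup_Uu^\mu<z<\sup_U\bar u^\mu$.
\end{itemize}
Every $\mu$ with $T_*(\mu)<T$ belongs to one of these sets. Indeed, if $T_*(\mu)>0$, take a rational $t_1\ge0$ with $t_1<T_*(\mu)<t_1+h$. If $T_*(\mu)=0$, take $t_1=0$, and note that $\bar u^\mu\le(u^\mu)^*$ at time $0$ by (A4). In both cases (a) holds, and $\bar u^\mu>(u^\mu)^*$ at some point of $(t_1,t_1+h)\times\R^n$. This provides $U$ and $z$. The set defined by (b) is nonempty because $w^\mu(t_1,\cdot)$ vanishes on $\partial B$.

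The sets $E$ are Borel (Appendix~\ref{app:meas}). Let $\mathbf 1_\cL\in\R^N$ be the indicator vector of $\cL$. By Fubini's theorem, it suffices to show that $E$ meets every line of direction $\mathbf 1_\cL$ in at most one point. So let $\mu\in E$ and $\mu'=\mu+\delta\mathbf 1_\cL\in[0,1]^N$, with $\delta>0$. We prove that $\mu'\notin E$.

\medskip\noindent\textit{Step 2: $I^{\mu'}=I^\mu$ on $[0,t_1+h)$.} Let $F$ and $F'$ be the functionals associated with $d_\mu$ and $d_{\mu'}$, both in the environment $I^\mu$. With $\chi=\sum_{i\in\cL}\chi_i$,
\begin{equation}\label{eq:FF}
F_s(f)=F'_s(f)+\delta\int_0^s\chi(r,f_r)\,dr.
\end{equation}
By (b) and \eqref{eq:osc}, $\chi(s,x)>0$ implies $s\ge t_1-h$ and $w^\mu(s,x)<3/8$.

Let $t<t_1+h$, and let $f$ be viable for $F$ with $F_t(f)>7/8$. By \eqref{eq:slow}, $w^\mu(s,f_s)\ge F_s(f)>5/8$ for all $s\in[0,t]$ with $s\ge t_1-h$. So $\chi$ vanishes along $f$, and $F'_s(f)=F_s(f)$ for $s\le t$. Since $F'\le F$ on all paths, $I^\mu$ satisfies \eqref{eq:sol} on $[0,t_1+h)$ for the death rate $d_{\mu'}$ as well. Lemma~\ref{lem:unique} gives the claim.

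\medskip\noindent\textit{Step 3: conclusion.} Let $f$ be weakly viable for $F'$ on $[0,t]$, with $(t,f_t)\in U$. It is also weakly viable for $F$. We show that
\begin{equation}\label{eq:goal}
(u^\mu)^*(t,f_t)\ge F_t(f).
\end{equation}
If $F_s(f)>0$ on $[t_1,t]$, this follows from (a) and Lemma~\ref{lem:delay}(i). Assume therefore that $F_s(f)=0$ for some $s\in[t_1,t]$. Then $F_t(f)\le\Lambda h\le1/8$.

Suppose first that $\chi(t_1,f_{t_1})=0$. Since $f_{t_1}\in B$, we have $\chi_i(t_1,f_{t_1})>0$ for some $i\notin\cL$. By (b), $w^\mu(t_1,f_{t_1})\ge1/4$. By \eqref{eq:compact} and \eqref{eq:osc}, $w^\mu(t,f_t)\ge1/8$, which gives \eqref{eq:goal}.

Suppose now that $\chi(t_1,f_{t_1})>0$. By \eqref{eq:FF}, $F_s(f)=0$ is only possible if $s=t_1=0$. Thus $\beta_0(f_0)=0$, and for some $c>0$
\[
F_r(f)\ge cr,\qquad\int_0^rL(f_{r'},\dot f_{r'})\,dr'\le\Lambda r\qquad\text{for }r\le t.
\]
By (A4), there are vectors $e_k\to0$ with $\beta_0(f_0+e_k)>0$. By \eqref{eq:Lpert}, there are numbers $\eta_k\to0$ such that
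\[
F_r(f+e_k)\ge\beta_0(f_0+e_k)+F_r(f)-\eta_kr\qquad\text{for }r\le t.
\]
Hence $f+e_k$ is viable for large $k$, and \eqref{eq:goal} follows by letting $k\to\infty$.

By Step 2, \eqref{eq:goal} and $F'\le F$, we obtain $\sup_U\bar u^{\mu'}\le\sup_U(u^\mu)^*=\sup_Uu^\mu<z$. So $\mu'$ does not satisfy (c), and the theorem is proved.\qed

\section{From the variational formulation to the equation \eqref{eq:HJ}}\label{sec:HJ}

It remains to prove the first line of \eqref{eq:HJ}. This is the classical dynamic programming argument. Let $(t,x)\in\Omega$ with $t>0$, let $\varphi$ be of class $C^1$, and set
\[
\mathcal E=\partial_t\varphi(t,x)-p(x)H(\nabla\varphi(t,x))-R(t,x,I(t-)).
\]
Since $H$ is even, $p(x)H(q)=\sup_v(-q\cdot v-L(x,v))$.

Suppose that $u-\varphi$ has a local minimum at $(t,x)$, and fix $v\in\R^n$. The function $u$ is continuous and positive near $(t,x)$. For small $h$, the segment from $(t-h,x-hv)$ to $(t,x)$ is therefore admissible in \eqref{eq:DP}, and
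\[
\varphi(t,x)-\varphi(t-h,x-hv)\ge u(t,x)-u(t-h,x-hv)\ge h\big[R(t,x,I(t-))-L(x,v)\big]+o(h).
\]
Dividing by $h$, letting $h\to0$ and optimizing in $v$ gives $\mathcal E\ge0$.

Suppose that $u-\varphi$ has a local maximum at $(t,x)$. For small $h$, take a viable path $f$ with $f_t=x$ and $F_t(f)\ge u(t,x)-h^2$. It stays within $\omega(h)$ of $x$ on $[t-h,t]$, and
\[
\varphi(t,x)-\varphi(t-h,f_{t-h})\le u(t,x)-u(t-h,f_{t-h})\le\int_{t-h}^t\big[R(s,f_s,I(s))-L(f_s,\dot f_s)\big]ds+h^2.
\]
Writing the left-hand side as an integral along $f$, we obtain
\[
\int_{t-h}^t\big[\partial_t\varphi(s,f_s)-p(f_s)H(\nabla\varphi(s,f_s))-R(s,f_s,I(s))\big]ds\le h^2.
\]
Dividing by $h$ and letting $h\to0$ gives $\mathcal E\le0$. This completes the proof of Theorem~\ref{thm:wp}.\qed

\appendix

\section{Proof of Lemma \ref{lem:LDP}}\label{app:LDP}

All large deviation principles below have speed $\ell$. Let $\zeta$ be the compound Poisson process with rate $1$ and jump law $G$. We use de Acosta's theorem for L\'evy processes with finite exponential moments of all orders \cite{deA}. It states that $\zeta^K=\ell^{-1}\zeta(\ell\,\cdot)$ satisfies a large deviation principle on $\D[0,\Lambda t]$ for the uniform topology, and hence for the Skorohod topology. The rate function is good. It equals $\int H^*(\dot g)$ for absolutely continuous $g$ with $g_0=0$, and $+\infty$ otherwise.

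For $x\in\R^n$ and $g\in\D[0,\Lambda t]$, define $\Phi(x,g)\in\D[0,t]$ by
\[
\Phi(x,g)_s=x+g_{\sigma(s)},\qquad\text{where}\quad\int_0^{\sigma(s)}\frac{dr}{p(x+g_r)}=s.
\]
Then $\Phi(x,\zeta^K)$ has the law of $Y^K$ started from $x$. The map $\Phi$ is continuous at every $(x,g)$ such that $g$ is continuous. If $\Phi(x,g)=f$, then $\sigma(s)=\int_0^sp(f_r)dr$, and for absolutely continuous $g$ a change of variables gives
\[
\int_0^{\sigma(t)}H^*(\dot g_r)\,dr=\int_0^tL(f_s,\dot f_s)\,ds.
\]
After time $\sigma(t)$, the path $g$ can be taken constant, at no cost.

Let $X^K$ be random points, independent of $\zeta$, satisfying a large deviation principle with good rate function $i$. The pair $(X^K,\zeta^K)$ satisfies one with the sum of the rate functions. The contraction principle only requires continuity at the points where this sum is finite \cite[Section 4.2.1]{DZ}. Hence $Y^K$, started from $X^K$, satisfies a large deviation principle with good rate function
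\begin{equation}\label{eq:rate}
i(f_0)+\int_0^tL(f_s,\dot f_s)\,ds,
\end{equation}
understood as $+\infty$ if $f$ is not absolutely continuous.

For (i), let $X^K$ have density proportional to $K^{\beta^K_0}$. By (A3) and Laplace's method, the normalizing constant is $K^{\max\beta_0+o(1)}$, and $i=\max\beta_0-\beta_0$. The map $f\mapsto\int_0^tR(s,f_s,J(s))ds$ is continuous and bounded above on $\D[0,t]$. So (i) follows from \eqref{eq:mto} and the upper bound in Varadhan's lemma on closed sets \cite[Section 4.3]{DZ}.

If (ii) were false, there would be a subsequence of values of $K$, and points $x_K\to f_0$, such that the probability of the open tube starting from $x_K$ is less than $K^{-c-\eta}$. This contradicts the large deviations lower bound given by \eqref{eq:rate} with $X^K=x_K$, for which $i(f_0)=0$.\qed

\section{Measurability of the sets $E$}\label{app:meas}

Let $\mathcal X$ be the Polish space of functions $J\in L^1(0,T+1)$ with values in $[0,\Lambda/c_0]$. We mark with a superscript $(\mu,J)$ the objects associated with the death rate $d_\mu$ and the environment $J$. By Lemma~\ref{lem:stab}, $u^{\mu,J}(t,x)$ is lower semicontinuous in $(\mu,J)$, and $\bar u^{\mu,J}(t,x)$ is upper semicontinuous in $(\mu,J,t,x)$. Since $U$ is a countable union of compact sets, $\sup_Uu^{\mu,J}$ and $\sup_U\bar u^{\mu,J}$ are Borel in $(\mu,J)$. The same holds for $w^{\mu,J}(t,x)$, $\bar w^{\mu,J}(t,x)$ and $m^{\mu,J}(t)$, which are moreover continuous in $(t,x)$.

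By Lemma~\ref{lem:unique}, the graph of $\mu\mapsto I^\mu\in\mathcal X$ is the set of pairs $(\mu,J)$ such that $J$ has a version of bounded variation, $m^{\mu,J}\le1$, and
\[
\int_0^{T+1}J(t)\big(1-m^{\mu,J}(t)\big)dt=0.
\]
The first condition defines a $\sigma$-compact subset of $\mathcal X$, so the graph is Borel. A map between Polish spaces with a Borel graph is Borel \cite[Theorem 14.12]{Kechris}. Finally, by continuity, conditions (a) and (b) of Section~\ref{sec:generic} can be tested on rational points $x$. Hence $E$ is Borel.\qed

\end{document}
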